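# Exactly when do the representations of a Feynman category form a model category?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann and Ward proved that the representations ("ops") of every Feynman category inherit a model structure from a sufficiently good base category. Their hypothesis excludes chain complexes in positive characteristic. We attach to a Feynman category a combinatorially defined set of *bad primes*. We prove that its dg ops over a commutative ring $R$ inherit a model structure if and only if every bad prime is invertible in $R$. We also characterize the Feynman categories for which the monoid axiom on the base suffices. When the criterion fails, we show under a freeness condition that there is no model structure *of any kind* whose weak equivalences are the quasi-isomorphisms. This applies to dg operads, modular operads, properads and props over every ring that is not a $\mathbb Q$-algebra.

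## 1. Introduction

Operads are symmetric, have a set $S$ of colours, and may have nullary operations. A Feynman category $(\mathcal V,\mathcal F,\imath)$ with $\mathcal V$ small determines an operad in sets,
$$P(c_1,\dots,c_n;d)=\mathcal F(\imath c_1\otimes\dots\otimes\imath c_n,\ \imath d).$$
Its ops are the $P$-algebras, and every operad in sets arises in this way [BKW]. We therefore use the language of operads.

An operad is *admissible* in a model category $\mathcal C$ if its algebras carry the *transferred* model structure, whose weak equivalences and fibrations are defined colourwise. It is *$\Sigma$-free* if no nontrivial permutation of inputs fixes an operation. We write $\mathrm{Ch}(R)$ for unbounded chain complexes with the projective model structure.

### Known results

The main theorem of [KW, §8] concerns a cofibrantly generated, closed symmetric monoidal $\mathcal C$ in which all objects are small. It says that every Feynman category is admissible if $\mathcal C$ has a symmetric monoidal fibrant replacement and $\otimes$-coherent path objects. It is also shown there that such path objects do not exist for chain complexes in characteristic $p$. The best further results I know are these.

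* Pavlov and Scholbach [PS] prove that all operads are admissible when the base is symmetric h-monoidal, under mild size conditions. For $\mathrm{Ch}(R)$ this hypothesis holds only when $R$ is a $\mathbb Q$-algebra. See also White and Yau [WY].
* Over any ring, $\Sigma$-split operads are admissible (Hinich [H1]). Under the monoid axiom and size conditions, so are nonsymmetric operads (Muro [Mu]), tame polynomial monads (Batanin–Berger [BB]) and quasi-tame ones (Batanin–De Leger–White [BDW]). These are sufficient conditions. The introduction of [BDW] conjectures that quasi-tameness is the best possible hypothesis.
* Hinich [H1] reformulates admissibility as the statement that freely adjoining a contractible complex to *any* algebra is a quasi-isomorphism. This quantifies over all algebras.
* $\Sigma$-free operads always give *semi*-model structures [Sp, WY]. The transferred structure is known to fail in examples, notably for dg operads with nullary operations (Fresse; see [H2]).

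Such a failure does not by itself exclude other model structures with the same weak equivalences. Stanley [St] constructed one for commutative dg algebras over any ring.

### New results

Let $P$ be an operad in sets and $\underline c=(c_1,\dots,c_n)$ a tuple of colours. Consider all operations $\theta\in P(\underline c,\underline b;d)$, where $\underline b$ is any tuple. Call the first $n$ inputs *active* and the others *spectators*. Let $E(\underline c;d)$ be the set of these operations modulo the equivalence relation generated by

1. permuting the spectators;
2. substituting any operation into a spectator, its inputs becoming spectators.

This is the enveloping operad [BM2] of the terminal $P$-algebra. Write $c^n$ for $(c,\dots,c)$.

**Definition.** A prime $p$ is *bad* for $P$ if some $u\in E(c^p;d)$ is fixed by the cycle $(1\,2\cdots p)$. We call $(c,d,u)$ a *witness* for $p$.

We also allow simplicial operads $P$, which cover simplicially enriched Feynman categories. Their bad primes and witnesses are by definition those of the operad of vertices $P_0$. Let $N(P)$ be the dg operad of normalized chains over $R$. For discrete $P$, the $N(P)$-algebras are just the $P$-algebras in $\mathrm{Ch}(R)$.

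**Theorem A.** *Let $P$ be a simplicial operad and $R$ a commutative ring. Then $N(P)$ is admissible in $\mathrm{Ch}(R)$ if and only if every bad prime of $P$ is invertible in $R$.*

Let $S_d$ be the set of colours that occur as an input of an operation with output $d$.

**Theorem B.** *Let $(c,d,u)$ be a witness for a prime that is not invertible in $R$. Assume:*

$(*)$ *For all $n$ and all $e\in S_d$, the stabilizers of $\Sigma_n$ on $P_0(c^n;e)$ have order invertible in $R$.*

*Then the category of $N(P)$-algebras has no model structure whose weak equivalences are the quasi-isomorphisms.*

In particular, for $\Sigma$-free $P$, either the transferred structure exists or no model structure with these weak equivalences does. Neither cofibrant generation nor functorial factorization is assumed of the hypothetical structure.

For general bases, call $\mathcal C$ *standard* if it is a cofibrantly generated symmetric monoidal model category in which all objects are small and the monoid axiom of [SS] holds. That axiom says that transfinite composites of pushouts of maps $X\otimes j$, with $j$ a trivial cofibration, are weak equivalences.

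**Theorem C.** *For an operad $P$ in sets the following are equivalent.*

1. *$P$ has no bad primes.*
2. *$P$ maps to a $\Sigma$-free operad having exactly one nullary operation of each colour.*
3. *$P$ is admissible in every standard model category.*
4. *$P$ is admissible in $\mathrm{Ch}(\mathbb Z)$.*
5. *$P$ is admissible in symmetric spectra with the stable model structure of [HSS].*

The existence statement here comes from Theorem 6, which also covers enriched and twisted versions. Example 8 shows that quasi-tameness is not necessary for (3), so condition (1) replaces the one conjectured in [BDW].

**Corollary D.** *Let $R$ be a commutative ring, and take quasi-isomorphisms as weak equivalences.*

1. *Each of the following categories of dg objects has a model structure if and only if $R$ is a $\mathbb Q$-algebra:*
   * *operads, cyclic operads, dioperads, properads, props, wheeled properads and wheeled props, with all arities allowed;*
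   * *modular operads, stable or not;*
   * *properads and props whose operations have at least one input and one output.*
2. *Stable dg modular operads truncated at genus $\le g$ have a model structure if and only if $g!$ is invertible in $R$.*
3. *For every prime $p$ there is a one-coloured, quadratic, $\Sigma$-free operad with $P(0)=\varnothing$ and $P(1)=\{\mathrm{id}\}$ whose dg algebras over $\mathbb F_p$ have no model structure.*

*In (1) and (2), if a model structure exists then the transferred one does.*

The necessity statements concern Feynman categories in sets or simplicial sets. I do not claim a criterion for arbitrary dg operads.

## 2. Preliminaries

Composition at active inputs respects relations 1 and 2, so $E$ is an operad. Taking no spectators gives an operad map $P\to E$. Each $E(\,;d)$ is a point, because an operation with no active inputs is equivalent to $\mathrm{id}_d$ with its input a spectator. For simplicial $P$ we form $E$ degreewise.

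**Lemma 1.** *Every prime dividing the order of the stabilizer of an element, or simplex, of $E(\underline c;d)$ is bad.*

*Proof.* A permutation fixing a simplex fixes its vertices, so we may assume $P$ is discrete. By Cauchy's theorem the element is fixed by a permutation $\sigma$ of the given prime order $p$. Choose a $p$-cycle of $\sigma$. Its inputs have a common colour $c$. Turn all other inputs into spectators. This is well defined on equivalence classes, and by relation 1 the resulting element of $E(c^p;d)$ is fixed by that cycle. ∎

**Lemma 2.** *Let a finite group $G$ act on a simplicial set $X$, with vertex stabilizers of order invertible in $R$. Then $N(X)\otimes_G-$ preserves quasi-isomorphisms.*

*Proof.* Each $N_k(X)$ is a sum of permutation modules $R[G/H]$ with $|H|$ invertible. So $N(X)$ is a bounded below complex of projective $R[G]$-modules. ∎

Write $\mathrm{Fr}_c$ for the left adjoint to evaluation of algebras at the colour $c$. Algebras over an operad form a bicomplete category, and evaluation preserves filtered colimits. Kan's transfer theorem [Hi, Theorem 11.3.2] therefore takes the following form.

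**Transfer principle.** *Let $\mathcal C$ be cofibrantly generated and closed symmetric monoidal, with all objects small. An operad in $\mathcal C$ is admissible if every transfinite composite of pushouts of maps $\mathrm{Fr}_c(j)$, with $j$ a generating trivial cofibration, is a weak equivalence.*

## 3. Theorem A: existence

Assume that all bad primes are invertible in $R$. We construct a substitute, adapted to $P$, for the algebra $k[t,dt]$ used in [KW]. We then apply Quillen's path object argument, as in [BM1].

Every unital commutative dg algebra, placed in each colour, is an algebra over $N(E)$ and $N(P)$ through their augmentations. Since each $E(\,;d)$ is a point, $R$ is the initial $N(E)$-algebra.

Let $D$ be the contractible complex with basis $x,\partial x$, where $|x|=0$. Let $I$ be the free $N(E)$-algebra on one copy of $D$ in each colour. Then
$$I(d)=R\ \oplus\ \bigoplus_{n\ge1}N(X_n)\otimes_{\Sigma_n}D^{\otimes n},\qquad X_n=\coprod_{\underline c\in S^n}E(\underline c;d).$$
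Sending each generator $x$ to $(0,1)$ gives algebra maps
$$R\to I\to R\times R.$$
The composite is the diagonal, and the second map is surjective. We restrict these to $N(P)$-algebras.

The shuffle map is a map of coalgebras for the Alexander–Whitney diagonals [EM, §17]. Hence there is a counital map of operads $N(P)\to N(P)\otimes N(P)$, and the colourwise tensor product of $N(P)$-algebras is again one. For every algebra $A$ we obtain a factorization of the diagonal
$$A\to A\otimes I\to A\times A$$
whose second map is surjective.

The first map is a quasi-isomorphism. Indeed, in colour $d$ it is the inclusion of a summand with complement
$$\bigoplus_{n\ge1}N(X_n)\otimes_{\Sigma_n}\bigl(D^{\otimes n}\otimes A(d)\bigr).$$
Each $D^{\otimes n}\otimes A(d)$ is acyclic, so the complement is acyclic by Lemmas 1 and 2.

Now let $i:A\to A'$ be a transfinite composite as in the transfer principle. It has the left lifting property with respect to surjections. Lifting against $A\to0$ gives $r:A'\to A$ with $ri=\mathrm{id}$. Next, the map $(\mathrm{id},ir):A'\to A'\times A'$ lifts to $A'\otimes I$, extending the composite $A\to A'\to A'\otimes I$.

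The two projections $A'\otimes I\to A'$ agree on homology, so $ir$ induces the identity on homology. Thus $i$ is a quasi-isomorphism, and $N(P)$ is admissible. ∎

## 4. The obstruction

In this section and the next, fix a witness $(c,d,u)$ for a prime $p$ that is not invertible in $R$. "Algebra" means $N(P)$-algebra.

The set $S_d$ contains $c$ and $d$. An operation with output in $S_d$ has all its inputs in $S_d$. So for any algebra $X$, replacing $X(e)$ by $0$ for $e\notin S_d$ gives a natural quotient algebra
$$\pi_X:X\to\tau X.$$
Define a test algebra, with zero differential, by
$$T=\tau\bigl(R[t]\bigr),\ |t|=2\quad(p\text{ odd}),\qquad T=\tau\bigl((R/2)[t]\bigr),\ |t|=1\quad(p=2).$$
In both cases the polynomial algebra is graded commutative, and $t^p\notin p\,T(d)$.

The next proposition refines the $p$-th power argument by which [KW, §8] rules out coherent path objects.

**Proposition 3.** *Let $T\to A$ and $s:A\to B$ be quasi-isomorphisms of algebras. Let $f_0,f_1:B\to A$ be algebra maps with $f_0s=f_1s=\mathrm{id}$. Then there is no $x\in B(c)$ such that $f_1x-f_0x$ is a cycle representing $t$.*

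*Proof.* Identify $H(A)$ and $H(B)$ with $T$. Both $f_0$ and $f_1$ then induce the identity.

The images of $1\in T$ are degree zero cycles in $A$ and $B$. They are preserved by $f_0$ and $f_1$, and they satisfy $\varphi(1,\dots,1)=1$ for every $\varphi\in P_0$. Choose an operation $\theta$ representing $u$ and put
$$\omega(x_1,\dots,x_p)=\theta(x_1,\dots,x_p,1,\dots,1).$$
This defines a chain map $B(c)^{\otimes p}\to B(d)$, and similarly for $A$ and $T$. These maps commute with all the given algebra maps. On $T$, the map $\omega$ is the product.

Relations 1 and 2 do not change $\omega$. Hence $\omega$ depends only on $u$, and is invariant under cyclic permutation, with Koszul signs.

Suppose $x$ exists. Replacing $x$ by $x-sf_0x$, we may assume that $f_0x=0$ and that $f_1x$ is a cycle representing $t$. Put
$$y=\partial x,\qquad a=\omega(x,\dots,x).$$
Then $f_0y=f_1y=0$ and $f_0a=0$, while $f_1a$ is a cycle representing $t^p$.

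*Case $p=2$.* Here $|x|=1$ and $|y|=0$, so
$$\partial a=\omega(y,x)-\omega(x,y)=0.$$
Therefore $t^2=[f_1a]=[f_0a]=0$, a contradiction.

*Case $p$ odd.* Here $|x|=2$ and $|y|=1$. Cyclic invariance gives $\partial a=pv$, where $v=\omega(y,x,\dots,x)$. Moreover
$$\partial v=-\sum_{i=2}^p v_i,$$
where $v_i$ is the value of $\omega$ with $y$ in places $1$ and $i$, and $x$ elsewhere.

Rotating place $i$ to the front moves one odd element past another, so $v_i=-v_{p+2-i}$. The involution $i\mapsto p+2-i$ of $\{2,\dots,p\}$ has no fixed point. Hence $\partial v=0$.

The degree of $v$ is odd, and $T$ vanishes in odd degrees. So $v=\partial w$ for some $w\in B(d)$. Since $f_iv=0$, both $f_0w$ and $f_1w$ are cycles. Applying $f_0$ and $f_1$ to the cycle $a-pw$ gives
$$-p[f_0w]=t^p-p[f_1w].$$
Thus $t^p\in p\,T(d)$, a contradiction. ∎

**End of the proof of Theorem A.** Suppose the transferred structure exists although $p$ is bad and not invertible. Factor the diagonal of $T$ as a quasi-isomorphism $T\to B$ followed by a surjection $B\to T\times T$. A preimage of $(0,t)$ contradicts Proposition 3. ∎

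## 5. Proof of Theorem B

Let $\mathcal M$ be the category of algebras. Suppose it has a model structure whose weak equivalences are the quasi-isomorphisms. Choose a fibrant replacement $T\to A$ and a path object
$$A\xrightarrow{\ s\ }B\xrightarrow{(f_0,f_1)}A\times A,$$
where $s$ is a weak equivalence and $(f_0,f_1)$ is a fibration. This fibration need not be surjective. We will use $(*)$ to produce the element $x$ forbidden by Proposition 3 nonetheless.

**Step 1: equalizers.** Let $\Pi$ be the category $0\rightrightarrows1$, and let $\Delta$ denote constant $\Pi$-diagrams. Since $\Pi$ is a finite inverse category, $\mathcal M^\Pi$ has a model structure with levelwise cofibrations and weak equivalences ([Ho, §5.1]; see [DS, §10] for the construction without functorial factorizations).

The diagram
$$Y=(f_0,f_1:B\rightrightarrows A)$$
is fibrant in this structure, because $A$ is fibrant and $B\to A\times A$ is a fibration.

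The functor $\Delta$ is left Quillen and preserves all weak equivalences. Its right adjoint is the equalizer. Let $Z$ be the equalizer of $Y$ and $\kappa:\Delta Z\to Y$ the counit. The derived adjunction gives:

$(\dagger)$ Every morphism $\Delta X\to Y$ in $\mathrm{Ho}(\mathcal M^\Pi)$ equals $\kappa\circ\Delta g$ for some $g:X\to Z$ in $\mathrm{Ho}(\mathcal M)$.

**Step 2: passage to complexes.** Let $U:\mathcal M\to\mathrm{Ch}(R)$ be evaluation at $c$.

**Lemma 4.** *For any complex $K$, every morphism $\alpha:\Delta K\to UY$ in $\mathrm{Ho}(\mathrm{Ch}(R)^\Pi)$ equals $U\kappa\circ\Delta\gamma$ for some $\gamma:K\to UZ$ in $\mathrm{Ho}(\mathrm{Ch}(R))$.*

*Proof.* Let $q:Q\to\mathrm{id}$ be a functorial cofibrant replacement of complexes, and put $\Phi=\tau\,\mathrm{Fr}_c\,Q$. For $e\in S_d$ we have
$$(\Phi K)(e)=\bigoplus_{n\ge0}N(P(c^n;e))\otimes_{\Sigma_n}(QK)^{\otimes n},$$
and the other components vanish. Tensor powers preserve quasi-isomorphisms between cofibrant complexes. So $\Phi$ preserves quasi-isomorphisms, by $(*)$ and Lemma 2.

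We have $U\tau=U$ and $U\pi=\mathrm{id}$. The unit and counit of $\mathrm{Fr}_c\dashv U$, together with $q$, give natural maps
$$\eta_K:QK\to U\Phi K,\qquad \varepsilon_X:\Phi UX\to\tau X.$$
The triangle identity gives $U\varepsilon_X\circ\eta_{UX}=q_{UX}$.

The functors $U,Q,\tau,\Phi$ all preserve quasi-isomorphisms. They and these natural transformations therefore descend to the homotopy categories of $\Pi$-diagrams, compatibly with $\Delta$.

The map $\pi_Y$ is a weak equivalence, because $A$ and $B$ are acyclic outside $S_d$. So we can form
$$\beta=\pi_Y^{-1}\circ\varepsilon_Y\circ\Phi\alpha:\ \Delta\Phi K\to Y.$$
By naturality,
$$U\beta\circ\Delta\eta_K=U\varepsilon_Y\circ\eta_{UY}\circ Q\alpha=q_{UY}\circ Q\alpha=\alpha\circ\Delta q_K.$$
By $(\dagger)$ we can write $\beta=\kappa\circ\Delta g$. Take $\gamma=Ug\circ\eta_K\circ q_K^{-1}$. ∎

**Step 3: the element $x$.** Put $m=|t|-1$. Let $K$ be the complex with one basis element $\sigma$, of degree $m$. Let $L$ be its cylinder, with basis $\sigma_0,\sigma_1,\rho$ and $\partial\rho=\sigma_1-\sigma_0$. The two inclusions form a diagram $W=(K\rightrightarrows L)$.

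There are maps
$$\Delta K\xleftarrow{\ \sim\ }W\longrightarrow UY.$$
The left map collapses the cylinder. The right map sends $\rho$ to the image of $t$ in $A(c)$, and the other basis elements to zero. Let $\alpha:\Delta K\to UY$ be the resulting morphism of the homotopy category.

By Lemma 4, $\alpha=U\kappa\circ\Delta\gamma$. The morphism $\gamma$ is represented by a chain map, that is, by a cycle $y\in Z(c)\subseteq B(c)$ of degree $m$.

For a diagram of complexes $V=(g_0,g_1:V^0\rightrightarrows V^1)$, define a complex $h(V)$ by
$$h(V)_k=V^0_k\oplus V^1_{k+1},\qquad\partial(v,w)=(\partial v,\ g_1v-g_0v-\partial w).$$
This is a shifted mapping cone, so $H_mh$ is a functor on $\mathrm{Ho}(\mathrm{Ch}(R)^\Pi)$.

The cycle $(\sigma,\rho)\in h(W)$ maps to $(\sigma,0)\in h(\Delta K)$ and to $(0,t)\in h(UY)$. Hence $\alpha$ sends $[(\sigma,0)]$ to $[(0,t)]$. On the other hand, $U\kappa\circ\Delta\gamma$ sends it to $[(y,0)]$. Therefore
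$$(0,t)-(y,0)=\partial(x,w)$$
for some $x\in B(c)$ and $w\in A(c)$.

The second coordinate reads $f_1x-f_0x=t+\partial w$. This contradicts Proposition 3 and proves Theorem B. ∎

**Remark 5.** Theorems A and B also hold for nonnegatively graded complexes, where fibrations are the maps that are surjective in positive degrees. In §3, replace $A\otimes I$ by the subalgebra consisting of its positive degrees and its degree zero cycles. Sections 4 and 5 apply as written, since $|t|\ge1$.

## 6. General base categories

Now let $P$ be an operad in sets. Let $\mathcal C$ be as in the transfer principle, with generating trivial cofibrations $J$.

A *$P$-graded operad* in $\mathcal C$ is a family of objects $O_\theta$, indexed by the operations of $P$, together with units $\mathbb 1\to O_{\mathrm{id}}$, symmetries $O_\theta\to O_{\theta\sigma}$ and compositions $O_\theta\otimes O_\varphi\to O_{\theta\circ_i\varphi}$, satisfying the operad axioms. We identify it with the operad
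$$O(\underline c;d)=\coprod_{\theta\in P(\underline c;d)}O_\theta.$$
Taking $O_\theta=\mathbb 1$ recovers $P$. The indexed enrichments and twists of [KW, §4] are further examples.

An *isotropy group* of $P$ is the stabilizer $G\le\Sigma_n$ of an element of some $E(c^n;d)$, with $n\ge1$. Write $j^{\square n}$ for the $n$-fold pushout product of a map $j$.

**Theorem 6.** *Suppose that every transfinite composite of pushouts of maps*
$$X\otimes_Gj^{\square n}\qquad(j\in J,\ \ G\le\Sigma_n\text{ an isotropy group},\ \ X\text{ a }G\text{-object})\tag{1}$$
*is a weak equivalence. Then every $P$-graded operad is admissible.*

*The hypothesis holds in each of the following cases:*

* *$\mathcal C$ is standard and $P$ has no bad primes;*
* *$\mathcal C$ is standard and additive, and each bad prime acts invertibly on every object.*

*Proof.* We use the standard filtration of a cell attachment [WY, §4.3]. For an $O$-algebra $A$, let $FA$ be the free algebra on its underlying objects. The enveloping object $O_A(c^n;d)$ is the coequalizer of
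$$\coprod_{[\underline b]}O(c^n,\underline b;d)\otimes_{\Sigma_{\underline b}}(FA)^{\otimes\underline b}\ \rightrightarrows\ \coprod_{[\underline b]}O(c^n,\underline b;d)\otimes_{\Sigma_{\underline b}}A^{\otimes\underline b}.$$
Here $[\underline b]$ runs over tuples up to permutation, and $\Sigma_{\underline b}$ is the stabilizer of the tuple. One arrow uses the action $FA\to A$ and the other uses composition in $O$.

Let $A\to A'$ be a pushout of $\mathrm{Fr}_c(j)$. The filtration expresses $A(d)\to A'(d)$ as a countable composite whose $n$-th map, for $n\geq 1$, is a pushout of
$$O_A(c^n;d)\otimes_{\Sigma_n}j^{\square n}.\tag{2}$$

Decompose both terms of the coequalizer according to the class $u\in E(c^n;d)$ of the index $\theta\in P(c^n,\underline b;d)$. Relation 1 makes this compatible with the quotients by $\Sigma_{\underline b}$. The first arrow does not change $\theta$. The second substitutes operations into its spectators, so it preserves $u$ by relation 2. Hence
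$$O_A(c^n;d)=\coprod_{u\in E(c^n;d)}X_u,$$
and $\Sigma_n$ permutes the summands as it permutes their indices.

Consequently (2) is the coproduct, over orbit representatives $u$, of the maps $X_u\otimes_{G_u}j^{\square n}$, where $G_u$ is the stabilizer of $u$. A pushout of a coproduct of maps is a transfinite composite of pushouts of those maps.

It follows that each map considered in the transfer principle is, in each colour, a transfinite composite of pushouts of maps (1). This proves the first assertion.

In the first listed case, each $G$ is trivial by Lemma 1. In the second, $|G|$ is invertible by Lemma 1, so averaging makes (1) a retract of $X\otimes j^{\square n}$. In both cases $j^{\square n}$ is a trivial cofibration.

By the small object argument, a transfinite composite of pushouts of retracts of maps in a given set is a retract of a transfinite composite of pushouts of those maps [Ho, Corollary 2.1.15]. The monoid axiom now gives the hypothesis. ∎

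Every $S$-coloured operad is graded by the terminal one. In that case Theorem 6 is the familiar criterion underlying [PS] and [WY]. The improvement is that only the isotropy groups of $P$ need to be tested.

**Proof of Theorem C.**

(1)⇒(2). Use $P\to E$. The operad $E$ is $\Sigma$-free by Lemma 1, and has one nullary operation of each colour.

(2)⇒(1). Let $P\to P'$ be such a map. Filling the spectators with the nullary operations of $P'$ respects relations 1 and 2. This gives an equivariant map $E\to P'$, so $E$ is $\Sigma$-free.

(1)⇒(3) is Theorem 6.

(3)⇒(4) and (3)⇒(5) hold because both categories are standard [SS, HSS].

(4)⇒(1) is Theorem A.

(5)⇒(1). We adapt the familiar obstruction for commutative ring spectra; compare [MMSS, §15]. Suppose that $P$ is admissible and that $(c,d,u)$ is a witness for $p$. Let $G\le\Sigma_p$ be the stabilizer of $u$.

The sphere spectrum $\mathbb S$, placed in each colour, is a $P$-algebra. By the coequalizer above, its enveloping operad is $\Sigma^\infty E_+$. Hence
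$$(\mathbb S\amalg\mathrm{Fr}_cK)(d)=\bigvee_{n\ge0}E(c^n;d)_+\wedge_{\Sigma_n}K^{\wedge n}.$$
By admissibility, this functor of $K$ sends trivial cofibrations to weak equivalences. By Ken Brown's lemma, it preserves weak equivalences between cofibrant spectra. The same is true of its retract $K\mapsto K^{\wedge p}/G$.

Apply this to the stable equivalence $K=F_1S^1\to\mathbb S$, where $F_k$ denotes the free symmetric spectrum on a space in level $k$. We find that $K^{\wedge p}/G\to\mathbb S$ is a stable equivalence.

The group $G$ acts freely away from the base point on each level of $K^{\wedge p}=F_pS^p$. So its orbits are equivalent to its homotopy orbits, and
$$K^{\wedge p}/G\simeq(K^{\wedge p})_{hG}\simeq\mathbb S_{hG}=\Sigma^\infty BG_+.$$
Thus $BG$ has the homology of a point.

But $G$ contains a $p$-cycle, so its index in $\Sigma_p$ is prime to $p$. Therefore $H^*(\Sigma_p;\mathbb F_p)$ injects into $H^*(G;\mathbb F_p)$. The former is nonzero in some positive degree, a contradiction. ∎

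## 7. Applications

For the graph-based Feynman categories of [KW, §2], the colours are corollas. An operation in $P(c_1,\dots,c_n;d)$ is an isomorphism class of graphs of the permitted type, equipped with

* a numbering of the vertices;
* an identification of the $i$-th vertex with $c_i$;
* an identification of the legs with the flags of $d$.

Composition inserts graphs into vertices.

Changing the identification at a spectator amounts to substituting a unary operation. It therefore does not change the class in $E$. Consequently, *a graph with an automorphism of order $p$ that fixes every leg and moves a vertex gives a witness for $p$*. To obtain the witness, take the orbit of that vertex as the active inputs, and transport one identification around the orbit.

### Proof of Corollary D(1)

Over a $\mathbb Q$-algebra, Theorem A applies. For the converse, by Theorem B it suffices to give, for every prime $p$, a witness satisfying $(*)$.

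*Directed structures with all arities.* Take a vertex with $p$ inputs and one output leg. Feed each input from a vertex of the type $c$ having no inputs and one output. Rotation gives a witness.

In a graph made only of vertices of type $c$, every vertex carries a leg. No automorphism fixing the legs can move a vertex, so $(*)$ holds.

*Properads and props with inputs and outputs.* Take a vertex with one input leg and a vertex with one output leg. Join them by $p$ parallel directed paths, each passing through one vertex of the type $c$ having one input and one output. Rotation gives a witness.

A graph without directed cycles made only of vertices of type $c$ is a disjoint union of paths starting at legs. Again no vertex can move, so $(*)$ holds.

*Cyclic and modular operads.* Take a central vertex with one leg, joined to $p$ univalent vertices of type $c$. In the modular case give the centre genus $0$ and the other vertices genus $1$. This graph is then stable of genus $p$. Rotation gives a witness.

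Graphs are connected here and $d$ has a flag, so every $e\in S_d$ has a flag. A connected graph with a leg and only univalent vertices has at most one vertex. So $(*)$ holds. ∎

### Proof of Corollary D(2)

The colours are now the corollas of genus $h\le g$ with $n$ flags and $2h-2+n>0$. Operations are connected graphs. The genus of a graph is its first Betti number plus the sum of the genera of its vertices.

**Proposition 7.** *The bad primes of this operad are exactly the primes $p\le g$.*

*Proof.* For $p\le g$, use the star of genus $p$ constructed above.

Conversely, represent a witness for $p$ by a graph. Contract all edges, including loops, whose ends are both at spectators. Then forget the numbering and identifications of the spectators. The result is a stable graph $\Gamma$ of genus at most $g$.

The isomorphism class of $\Gamma$, with its legs and active vertices labelled, is unchanged by relations 1 and 2. Hence $\Gamma$ has an automorphism that fixes the legs and permutes the $p$ active vertices cyclically. A suitable power of it generates a $p$-group that still moves these vertices.

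Call a vertex *moved* if this group does not fix it. Moved vertices carry no legs, and their orbits have size divisible by $p$. If a moved vertex has positive genus, then $g\ge p$.

Otherwise, by stability, every moved vertex has valence at least $3$. Let $X$ be the subgraph formed by all edges incident to a moved vertex, together with their endpoints. Then
$$\nu:=\sum_{v\in X}(\mathrm{val}_X(v)-2)=2\bigl(b_1(X)-b_0(X)\bigr)\le2\bigl(b_1(X)-1\bigr).$$

The moved vertices contribute a positive multiple of $p$ to $\nu$. A fixed vertex of $X$ is adjacent to a whole orbit of moved vertices, so it contributes at least $p-2$.

If $X$ has a fixed vertex, or if $p=2$, this gives $\nu\ge2p-2$. In the remaining case $\nu$ is an even positive multiple of the odd prime $p$, so $\nu\ge2p$. In all cases $g\ge b_1(X)\ge p$. ∎

The star satisfies $(*)$, so Theorems A and B give Corollary D(2). By Theorem 6, the existence statement also holds for twisted modular operads of genus $\le g$. ∎

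### Proof of Corollary D(3)

Let $P$ be generated by an operation $m$ of arity $p+1$ and binary operations $a,b$, with no symmetries, subject to the single relation
$$m(x_1,\dots,x_p,a(y,z))=m(x_2,\dots,x_p,x_1,b(y,z)).$$

Read this as a rewriting rule from left to right. It terminates, because it decreases the number of occurrences of $a$. It has no critical overlaps. So every operation has a unique normal form. Relabelling the variables acts freely on normal forms, so $P$ is $\Sigma$-free.

Now regard $y$ and $z$ as spectators. The relation shows that the class of $m$, with its last input a spectator, is cyclically invariant. So $p$ is bad, and Theorem B applies. ∎

### Quasi-tameness is not necessary

A polynomial monad $T$, equivalently a $\Sigma$-free operad in sets, is *quasi-tame* if the fundamental groupoid of its classifier $T^{T+1}$ is equivalent to a discrete groupoid [BDW, Definition 4.19]. In our terms, the objects of this classifier are operations whose inputs are marked as active or spectator. Its morphisms are substitutions into spectators.

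**Example 8.** Take three colours $a,b,c$. Besides the identities, take a unary operation $f$ on $b$ and a binary operation $m:(a,b)\to c$, with
$$f^2=\mathrm{id},\qquad m\circ_2f=m.$$
No operation has two inputs of the same colour. So the operad is $\Sigma$-free and has no bad primes. By Theorem C it is admissible in every standard model category.

Now mark the $a$-input of $m$ as active and the $b$-input as a spectator. The component of this object in the classifier has one object, with endomorphism group $\{\mathrm{id},f\}$. Its fundamental group is $\mathbb Z/2$, so the monad is not quasi-tame.

## References

[BB] M. Batanin, C. Berger, *Homotopy theory for algebras over polynomial monads*, Theory Appl. Categ. 32 (2017).

[BDW] M. Batanin, F. De Leger, D. White, *Quasi-tame substitudes and the Grothendieck construction*, arXiv:2311.07322.

[BKW] M. Batanin, J. Kock, M. Weber, *Regular patterns, substitudes, Feynman categories and operads*, Theory Appl. Categ. 33 (2018).

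[BM1] C. Berger, I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003).

[BM2] C. Berger, I. Moerdijk, *On the derived category of an algebra over an operad*, Georgian Math. J. 16 (2009).

[DS] W. Dwyer, J. Spaliński, *Homotopy theories and model categories*, Handbook of Algebraic Topology, 1995.

[EM] S. Eilenberg, J. Moore, *Homology and fibrations I*, Comment. Math. Helv. 40 (1966).

[H1] V. Hinich, *Rectification of algebras and modules*, Doc. Math. 20 (2015).

[H2] V. Hinich, *Erratum to "Homological algebra of homotopy algebras"*, arXiv:math/0309453.

[Hi] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.

[Ho] M. Hovey, *Model Categories*, AMS, 1999.

[HSS] M. Hovey, B. Shipley, J. Smith, *Symmetric spectra*, J. Amer. Math. Soc. 13 (2000).

[KW] R. Kaufmann, B. Ward, *Feynman Categories*, Astérisque 387 (2017); arXiv:1312.1269.

[MMSS] M. Mandell, J. P. May, S. Schwede, B. Shipley, *Model categories of diagram spectra*, Proc. London Math. Soc. 82 (2001).

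[Mu] F. Muro, *Homotopy theory of nonsymmetric operads*, Algebr. Geom. Topol. 11 (2011).

[PS] D. Pavlov, J. Scholbach, *Admissibility and rectification of colored symmetric operads*, J. Topol. 11 (2018).

[Sp] M. Spitzweck, *Operads, algebras and modules in general model categories*, arXiv:math/0101102.

[SS] S. Schwede, B. Shipley, *Algebras and modules in monoidal model categories*, Proc. London Math. Soc. 80 (2000).

[St] D. Stanley, *Determining closed model category structures*, preprint, 1998.

[WY] D. White, D. Yau, *Bousfield localization and algebras over colored operads*, Appl. Categ. Structures 26 (2018).
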